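\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2.}}

\title[A short proof of the pseudo-Siggers theorem]{A short proof that topology is irrelevant\\
(for stabilizers of $\omega$-categorical cores)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barto and Pinsker proved that an $\omega$-categorical core has a pseudo-Siggers
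polymorphism if and only if no stabilizer of its polymorphism clone has a clone
homomorphism to the projections, and that it makes no difference whether such
homomorphisms are required to be continuous. We give a short proof of the full
theorem which relies on no earlier result.

The main step is a count. An invariant graph with a triangle and without a
pseudoloop gives rise to an equivalence relation modulo which every polymorphism,
restricted to a triangle, depends on boundedly many arguments. Composing with a
polymorphism for which this number is largest shows that a stabilizer acts by
projections on two equivalence classes. This replaces the analysis of chains of
diamonds, of diamond-free graphs, and of induced powers of the triangle in the
original proof.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

A relational structure $\bA$ in a finite language determines a decision problem
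$\CSP(\bA)$, its Constraint Satisfaction Problem: given a finite structure, does it
have a homomorphism to $\bA$? For the triangle $\bK_3$ this is graph
$3$-colorability. The algebraic theory of these problems relates their complexity
to the identities that hold in the polymorphism clone $\Pol(\bA)$. We are concerned
with the theorem which singles out one such identity for $\omega$-categorical
structures. Definitions are collected in Section~\ref{sect:notation}. All
structures are finite or countable.

\subsection{CSPs over finite structures}
Let $\bA$ be a finite core, and let $\cP$ be the clone of projections on
$\{0,1\}$. If the idempotent polymorphisms of $\bA$ admit a clone homomorphism to
$\cP$, then $\CSP(\bA)$ is NP-complete. Otherwise it is solvable in polynomial
time, as Bulatov~\cite{Bul17} and Zhuk~\cite{Zhuk} proved. Siggers~\cite{Sig}
showed that the second case occurs exactly when some polymorphism $s$ satisfies
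$s(x,y,x,z,y,z)\approx s(y,x,z,x,z,y)$. He deduced this from Bulatov's algebraic
version~\cite{Bul05} of the Hell--Ne\v{s}et\v{r}il theorem~\cite{HN}, which
produces a loop in every invariant graph containing a triangle. Other proofs of
this loop lemma use absorption~\cite{BK}, analysis~\cite{KS}, or algebraic
topology~\cite{MO}.

\subsection{CSPs over infinite structures}
For an $\omega$-categorical core only finitely many elements can be fixed at a
time, so the idempotent polymorphisms give way to the stabilizers
$\Pol(\bA,c_1,\dots,c_n)$. Topology also enters: it is a \emph{continuous} clone
homomorphism from a stabilizer to $\cP$ that is known to imply
NP-hardness~\cite{TopoBirk}. Bodirsky and Pinsker conjectured that there is no
other reason for hardness among the cores of reducts of finitely bounded
homogeneous structures; see~\cite{BPP,Book}.

\subsection{The result}
We give a new proof of the following theorem, according to which this dividing
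line can be described by a single identity.

\begin{theorem}[Barto and Pinsker~\cite{BP}]\label{thm:main}
For every $\omega$-categorical core $\bA$, the following three conditions are
equivalent.
\begin{itemize}
\item[(i)] No stabilizer $\Pol(\bA,c_1,\dots,c_n)$ has a continuous clone
homomorphism to $\cP$.
\item[(ii)] No stabilizer $\Pol(\bA,c_1,\dots,c_n)$ has a clone homomorphism to
$\cP$.
\item[(iii)] There are a $6$-ary $s\in\Pol(\bA)$ and unary
$\alpha,\beta\in\Pol(\bA)$ satisfying the pseudo-Siggers identity
\[
\alpha s(x,y,x,z,y,z)\approx\beta s(y,x,z,x,z,y).
\]
\end{itemize}
\end{theorem}

The difficult implication is from (i) to (iii). Barto and Pinsker obtain it from
their \emph{pseudoloop lemma}. To prove that lemma they make a graph diamond-free
by an induction on chains of diamonds, bound the powers of $\bK_3$ that it
contains, and then apply Bulatov's description~\cite{Bul05} of homomorphisms from
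such powers to diamond-free graphs. They also use the correspondences between
polymorphisms and primitive positive definitions~\cite{BN} and
interpretations~\cite{TopoBirk}.

We know of two later approaches. Gillibert, Jonu\v{s}as, and Pinsker~\cite{GJP}
have a more elementary argument, but it needs more than (i): non-trivial
identities of height~$1$ must hold globally, or Taylor identities locally. Barto,
Bodor, Kozik, Mottet, and Pinsker~\cite{BBKMP} prove a stronger pseudoloop lemma,
by way of a structure theorem for finite smooth digraphs. In a related direction,
Karl and Pinsker~\cite{KP} recently showed that clone homomorphisms to $\cP$ are
automatically continuous on closed clones which contain the automorphism group of
a homogeneous Ramsey structure in a finite relational language.

The proof below has no additional hypothesis and uses none of these results.

\subsection{Outline and proof strategy}
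After fixing notation in Section~\ref{sect:notation}, we prove an algebraic form
of the pseudoloop lemma in Section~\ref{sect:loop}. Given an invariant graph with
a triangle $T$ and no pseudoloop, we construct an invariant equivalence relation
$\sim$ which separates adjacent vertices. For every operation $f$ and every
coordinate $i$ we then show the following alternative on tuples $\tup{x}$ over
$T$: the $\sim$-class of $f(\tup{x})$ does not depend on $x_i$, or the orbit of
$f(\tup{x})$ determines $x_i$. As there are finitely many orbits, only boundedly
many coordinates matter. Such a bound alone yields a homomorphism from a
stabilizer to $\cP$.

Several ingredients are borrowed. Restricting to a minimal set goes back
to~\cite{HN,Bul05}. The relation $S$ of Step~1, the proof that it does not relate
adjacent orbits, and the choice of common neighbors in Step~3 are adapted
from~\cite[Lemma~3.5]{BP}, where they serve to bound induced powers of $\bK_3$.
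Step~2 is a relative of the halving of diamond chains in~\cite{Bul05,BP}. The
composition in Lemma~\ref{lem:bounded} is the one from Taylor's
theorem~\cite{Tay}, and bounded essential arity is a familiar source of hardness
for promise problems~\cite{BBKO}. What is new is the observation that $S$ directly
bounds the number of essential coordinates of \emph{all} operations, which makes
any further structure theory of the graph unnecessary.

Section~\ref{sect:main} derives Theorem~\ref{thm:main}. That derivation follows
\cite{Sig} and~\cite[Section~4]{BP}, and we include it in full.
Section~\ref{sect:discussion} recovers the relational pseudoloop lemma and the
finite loop lemma, and Section~\ref{sect:conclusion} ends with a question.

\section{Definitions and Notation}\label{sect:notation}

\subsection{Clones and invariant relations}
A \emph{function clone} $\cC$ on a set $W$ is a composition-closed set of finitary
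operations on $W$ that includes the projections. Operations are applied to tuples
componentwise. A relation on $W$ is \emph{invariant} under $\cC$ if applying an
operation of $\cC$ to tuples of the relation always gives a tuple of the relation.
Two immediate facts will be used without comment. A relation defined from
invariant relations by a \emph{primitive positive (pp-)} formula, that is, by
conjunction and existential quantification, is invariant. So is the union of an
increasing chain of invariant relations.

For $F\subseteq W$, the \emph{stabilizer} $\cC_F$ consists of those $g\in\cC$ with
$g(c,\dots,c)=c$ for all $c\in F$. The clone $\Pol(\bA)$ of \emph{polymorphisms} of
$\bA$ consists of all operations preserving the relations of $\bA$, and
$\Pol(\bA,c_1,\dots,c_n)$ is its stabilizer for $F=\{c_1,\dots,c_n\}$.

\subsection{Clone homomorphisms and topology}
A \emph{clone homomorphism} is a map between function clones that respects
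arities, projections, and composition; it therefore preserves identities.
Continuity refers to pointwise convergence over a discrete domain. In particular,
a map $\xi\colon\cC\to\cP$ is continuous if there is a finite set $F$ such that
$\xi(g)$ depends only on the restriction of $g$ to tuples over $F$. A pointwise
limit of polymorphisms of $\bA$ is again a polymorphism.

\subsection{Cores}\label{sect:cores}
A structure $\bA$ is \emph{$\omega$-categorical} if $\Aut(\bA)$ is
\emph{oligomorphic}, i.e., has finitely many orbits on $A^k$ for each $k$. It is a
\emph{core} if, on any finite set, each endomorphism agrees with some automorphism.

In a core, every orbit of $\Aut(\bA)$ on $A^k$ is invariant under $\Pol(\bA)$.
Indeed, let $f\in\Pol(\bA)$, $\tup{t}\in A^k$, and
$\gamma_1,\dots,\gamma_m\in\Aut(\bA)$. Then
$f(\gamma_1\tup{t},\dots,\gamma_m\tup{t})$ is the image of $\tup{t}$ under the
endomorphism $x\mapsto f(\gamma_1x,\dots,\gamma_mx)$, and hence under an
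automorphism.

\subsection{Graphs}
A \emph{graph} is a symmetric binary relation, and a \emph{triangle} is a set of
three pairwise adjacent vertices. We write $N(X)$ for the set of vertices having a
neighbor in $X$, and $N(u)$ for $N(\{u\})$.

\section{The Pseudoloop Lemma}\label{sect:loop}

We isolate the properties of cores that the argument needs.

\begin{definition}
Let $\cC$ be a function clone on $W$ and let $\cG\subseteq\cC$ be a permutation
group. The pair $(\cC,\cG)$ is \emph{admissible} if $\cG$ has finitely many orbits
on $W$ and each of its orbits on $W^2$ is invariant under $\cC$. A
\emph{pseudoloop} of a graph on $W$ is an edge whose ends lie in one orbit of
$\cG$.
\end{definition}

In this section, ``invariant'' refers to $\cC$ and ``orbit'' to $\cG$. The orbits
of $u$ and of $(u,v)$ are denoted by $O(u)$ and $O(u,v)$. The set $O(u)$ is
invariant, being a projection of $O(u,u)$. Since $\cG\subseteq\cC$, every
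invariant set is a union of orbits.

\begin{lemma}[The pseudoloop lemma, algebraic form]\label{lem:loop}
Let $(\cC,\cG)$ be an admissible pair on $W$, and let $R$ be an invariant graph on
$W$ which has a triangle but no pseudoloop. Then there are a finite set
$F\subseteq W$ and a clone homomorphism $\xi\colon\cC_F\to\cP$ such that $\xi(g)$
depends only on the restriction of $g$ to tuples over $F$.
\end{lemma}

The quantity that we shall bound is the following.

\begin{definition}
Let $\sim$ be an equivalence relation on an invariant set $V$, let $T\subseteq V$,
and let $f\in\cC$ be $m$-ary. A coordinate $i$ is \emph{essential} for $f$, with
respect to $T$ and $\sim$, if there are $\tup{p},\tup{q}\in T^m$ which differ only
at $i$ and satisfy $f(\tup{p})\not\sim f(\tup{q})$.
\end{definition}

\begin{proof}[Proof of Lemma~\ref{lem:loop}]\leavevmode

\step{0}{a minimal set}
There are finitely many invariant subsets of $W$. Let $V$ be minimal among those
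which contain a triangle, and replace $R$ by the graph defined by
\[
\exists z\;\bigl(x\in V\wedge y\in V\wedge z\in V\wedge R(x,y)\wedge R(y,z)\wedge
R(x,z)\bigr).
\]
The new graph is invariant, has no pseudoloop, and retains all triangles inside
$V$. Each of its edges lies in a triangle. By the choice of $V$:
\begin{itemize}
\item[(M)] An invariant subset of $V$ which contains a triangle equals $V$.
\end{itemize}
In particular every vertex of $V$ lies in a triangle, since the vertices that do
form an invariant set. Moreover:
\begin{itemize}
\item[(D)] If an invariant set $X\subseteq V$ contains both ends of an edge, then
$N(X)=V$.
\end{itemize}
This holds by (M), because $N(X)$ is invariant and contains any triangle through
that edge.

\step{1}{the relation $S$}
For $u,v\in V$ put $L(u,v):=N(N(u)\cap N(v))$, and let $S(u,v)$ mean that $L(u,v)$
meets every orbit contained in $V$. The relation $S$ is symmetric. It is
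invariant, since it is the conjunction, over the finitely many orbits
$O\subseteq V$, of the formulas
$\exists z,t\,(R(u,z)\wedge R(v,z)\wedge R(z,t)\wedge t\in O)$. To verify $S(u,v)$
it is enough to check three orbits:
\begin{itemize}
\item[(C)] If $L(u,v)$ meets the orbit of each vertex of some triangle, then
$S(u,v)$.
\end{itemize}
Indeed, the union of the orbits meeting $L(u,v)$ is the set of all $t$ such that
\[
\exists u',v',z\;\bigl((u',v')\in O(u,v)\wedge R(u',z)\wedge R(v',z)\wedge
R(z,t)\bigr).
\]
This set is invariant and contains a triangle, so it equals $V$ by (M). As
$L(u,u)$ contains any triangle through $u$, it follows from (C) that $S$ is
reflexive on $V$.

\step{2}{the equivalence relation}
Call $Q\subseteq V^2$ \emph{safe} if, whenever $Q(u,v)$ holds, no edge joins
$O(u)$ to $O(v)$.

\emph{The relation $S$ is safe.} Suppose that $S(u,v)$ holds and that an edge
joins $O(u)$ to $O(v)$. Complete this edge to a triangle by a vertex $t$. By the
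definition of $S$, some common neighbor $z$ of $u$ and $v$ has a neighbor in
$O(t)$. The invariant set $N(O(z))$ then contains $O(u)$, $O(v)$, and $O(t)$, and
hence a triangle. By (M) it contains $z$, which gives a pseudoloop.

\emph{If $Q$ is invariant, symmetric, and safe, then so is $Q\circ Q$.} Only
safety needs an argument. Suppose that $Q(u,w)$ and $Q(w,v)$ hold and that an edge
joins $O(u)$ to $O(v)$. The invariant set
\[
X:=\{x : Q(x,w')\text{ for some }w'\in O(w)\}
\]
contains $O(u)$ and $O(v)$, and hence both ends of an edge. By (D), the vertex $w$
has a neighbor $x\in X$. So $x$ is $Q$-related to one element of $O(w)$ and
adjacent to another, possibly the same, contrary to the safety of $Q$.

Consequently all the relations $S\subseteq S^2\subseteq S^4\subseteq\cdots$ are
invariant and safe. Their union $\sim$, the transitive closure of $S$, is an
invariant equivalence relation on $V$ under which adjacent vertices are
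inequivalent.

\step{3}{few coordinates are essential}
Fix a triangle $T\subseteq V$ and an $m$-ary $f\in\cC$. Call two tuples of $T^m$
\emph{adjacent} if they differ in every coordinate. Since $R$ is invariant, $f$
sends adjacent tuples to adjacent vertices. We claim:
\begin{itemize}
\item[(E)] If $\tup{x},\tup{y}\in T^m$ satisfy $O(f(\tup{x}))=O(f(\tup{y}))$ and
$x_i\neq y_i$, then $i$ is not essential for $f$.
\end{itemize}
Name the elements of $T$ by $1,2,3$ so that $x_i=1$ and $y_i=2$. Let
$\tup{p},\tup{q}\in T^m$ differ only at $i$, and assume first that
$\{p_i,q_i\}=\{2,3\}$. Given any $\tup{r}\in T^m$ with $r_i\neq1$, choose
$\tup{z}\in T^m$ with $z_i=1$ and $z_j\notin\{p_j,r_j\}$ for $j\neq i$. Then
$\tup{z}$ is adjacent to $\tup{p}$, $\tup{q}$, and $\tup{r}$. Therefore
\[
f(\tup{r})\in L(f(\tup{p}),f(\tup{q}))\qquad\text{whenever }r_i\neq 1.
\]
Pick $\tup{x}',\tup{x}''\in T^m$ such that $\tup{x},\tup{x}',\tup{x}''$ are
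pairwise adjacent. The display applies to $\tup{y}$, $\tup{x}'$, and $\tup{x}''$.
As $f(\tup{y})\in O(f(\tup{x}))$, the set $L(f(\tup{p}),f(\tup{q}))$ meets the
orbit of each vertex of the triangle $\{f(\tup{x}),f(\tup{x}'),f(\tup{x}'')\}$. By
(C), we get $f(\tup{p})\sim f(\tup{q})$. Exchanging $\tup{x}$ and $\tup{y}$ gives
the same conclusion when $\{p_i,q_i\}=\{1,3\}$, and the case
$\{p_i,q_i\}=\{1,2\}$ follows by transitivity. This proves (E).

If $f$ has $e$ essential coordinates, vary these over $T$ and keep the others
fixed. By (E), the resulting $3^e$ values of $f$ lie in distinct orbits. So $3^e$
is at most the number of orbits of $\cG$ on $W$.

\step{4}{conclusion}
By Step~2 the vertices of $T$ are inequivalent, and by Step~3 the number of
essential coordinates is bounded on $\cC$. Lemma~\ref{lem:bounded} below now
provides $F$ and $\xi$.
\end{proof}

The lemma used in the last step involves neither a graph nor a group.

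\begin{lemma}\label{lem:bounded}
Let $\cC$ be a function clone, let $\sim$ be an invariant equivalence relation on
an invariant set $V$, and let $T\subseteq V$ be a finite set meeting at least two
classes. Suppose that the number of essential coordinates with respect to $T$ and
$\sim$ is bounded on $\cC$. Then there are a finite set $F\subseteq V$ and a clone
homomorphism $\xi\colon\cC_F\to\cP$ such that $\xi(g)$ depends only on the
restriction of $g$ to tuples over $F$.
\end{lemma}

\begin{proof}
Choose $f\in\cC$, of arity $m$ say, with the largest possible number of essential
coordinates. This number is positive, since the identity map has an essential
coordinate. After permuting variables we may assume that the first coordinate is
essential. Thus there are $a,b\in T$ and $\tup{w}\in T^{m-1}$ with
\[
u:=f(a,\tup{w})\;\not\sim\;f(b,\tup{w})=:v .
\]
Put $F:=f(T^m)$, and let $g\in\cC_F$ be $n$-ary. Consider the operation
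\[
h(\tup{x}^1,\dots,\tup{x}^n):=g(f(\tup{x}^1),\dots,f(\tup{x}^n))
\]
of $\cC$, whose coordinates are the positions of an $n\times m$ matrix with rows
$\tup{x}^1,\dots,\tup{x}^n$. If two matrices over $T$ differ only at inessential
positions, then their values under $h$ are equivalent, as one sees by changing one
entry at a time.

Since $g\in\cC_F$, we have $h(\tup{x},\dots,\tup{x})=f(\tup{x})$ for all
$\tup{x}\in T^m$. Hence, whenever $i$ is essential for $f$, column $i$ contains a
position essential for $h$. By the choice of $f$, each of these columns contains
exactly one. Let the essential position of the first column lie in row $j$. For
$t_1,\dots,t_n\in\{a,b\}$, replacing the first column $(t_1,\dots,t_n)$ by
$(t_j,\dots,t_j)$ changes only inessential positions, and so
\[
g(f(t_1,\tup{w}),\dots,f(t_n,\tup{w}))\;\sim\;
g(f(t_j,\tup{w}),\dots,f(t_j,\tup{w}))\;=\;f(t_j,\tup{w}).
\]
Because $\sim$ is invariant, this says that $g$ preserves the union of the classes
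of $u$ and $v$, and acts on these two classes as the $j$-th projection. Identify
the two classes with $0$ and $1$, and let $\xi(g)\in\cP$ be the induced operation.
Passing to induced operations respects projections and composition, so $\xi$ is a
clone homomorphism. Finally, $\xi(g)$ is determined by the values of $g$ on
$\{u,v\}^n\subseteq F^n$.
\end{proof}

\section{The main result}\label{sect:main}

Lemma~\ref{lem:loop} will give the pseudo-Siggers identity on each finite set. We
first record the compactness argument which makes it hold everywhere.

\begin{lemma}[cf.~{\cite[Lemma~4.2]{BP}}]\label{lem:compact}
Let $\bA$ be $\omega$-categorical. Suppose that for each finite $D\subseteq A$
there are a $6$-ary polymorphism and two unary polymorphisms of $\bA$ which satisfy
the pseudo-Siggers identity for all $x,y,z\in D$. Then $\bA$ satisfies
condition~\textup{(iii)} of Theorem~\ref{thm:main}.
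\end{lemma}

\begin{proof}
Let $(t_n)$ be any sequence of maps from a countable set $I$ to $A$. We claim that,
after passing to a subsequence, there are $\gamma_n\in\Aut(\bA)$ such that
$(\gamma_nt_n)$ converges pointwise. Exhaust $I$ by finite sets
$I_1\subseteq I_2\subseteq\cdots$. There are finitely many orbits on each
$A^{I_\ell}$, so a diagonal argument gives a subsequence in which, for every
$\ell$, the restrictions $t_n|_{I_\ell}$ with $n\geq\ell$ lie in one orbit. Now let
$\gamma_1$ be the identity, and choose $\gamma_{n+1}$ so that $\gamma_{n+1}t_{n+1}$
agrees with $\gamma_nt_n$ on $I_n$. This proves the claim.

Exhaust $A$ by finite sets $D_1\subseteq D_2\subseteq\cdots$, and let
$s_n,\alpha_n,\beta_n$ satisfy the identity on $D_n$. For all
$\gamma,\delta\in\Aut(\bA)$, so do $\gamma s_n$, $\delta\alpha_n\gamma^{-1}$,
$\delta\beta_n\gamma^{-1}$. Apply the claim first to $(s_n)$, and then to the
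pairs $(\alpha_n,\beta_n)$, viewed as maps on two disjoint copies of $A$. We may
thus assume that the three sequences converge to polymorphisms $s,\alpha,\beta$.
For fixed $x,y,z\in A$ and all large $n$, each side of the identity has the same
value for $s,\alpha,\beta$ as for $s_n,\alpha_n,\beta_n$. So $s,\alpha,\beta$
satisfy the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(iii) $\Rightarrow$ (ii). Let $s,\alpha,\beta$ be as in (iii), and let
$\tup{c}=(c_1,\dots,c_n)$. Put $\tup{d}:=s(\tup{c},\dots,\tup{c})$. The identity
gives $\alpha(\tup{d})=\beta(\tup{d})$. Since the orbit of $\tup{c}$ is invariant
(Section~\ref{sect:cores}), there are automorphisms $\gamma,\delta$ with
$\gamma(\tup{c})=\tup{d}$ and $\delta(\tup{c})=\alpha(\tup{d})$. The operations
$\gamma^{-1}s$, $\delta^{-1}\alpha\gamma$, and $\delta^{-1}\beta\gamma$ belong to
$\Pol(\bA,c_1,\dots,c_n)$ and satisfy the pseudo-Siggers identity. Projections
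cannot satisfy it, because $(x,y,x,z,y,z)$ and $(y,x,z,x,z,y)$ differ in every
position. Hence this stabilizer has no clone homomorphism to $\cP$.

(ii) $\Rightarrow$ (i) is immediate.

(i) $\Rightarrow$ (iii). We verify the hypothesis of Lemma~\ref{lem:compact}. Let
$D\subseteq A$ be finite and non-empty, put $k:=|D|^3$, and choose
$\tup{a},\tup{b},\tup{c}\in A^k$ such that the triples $(a_\ell,b_\ell,c_\ell)$ run
through $D^3$. Let $\cC$ and $\cG$ be the componentwise actions of $\Pol(\bA)$ and
$\Aut(\bA)$ on $W:=A^k$. By Section~\ref{sect:cores}, the pair $(\cC,\cG)$ is
admissible. The relation
\[
R:=\bigl\{\bigl(s(\tup{a},\tup{b},\tup{a},\tup{c},\tup{b},\tup{c}),\,
s(\tup{b},\tup{a},\tup{c},\tup{a},\tup{c},\tup{b})\bigr) :
s\in\Pol(\bA)\text{ is $6$-ary}\bigr\}
\]
is the smallest invariant relation on $W$ containing the pairs
$(\tup{a},\tup{b})$, $(\tup{a},\tup{c})$, $(\tup{b},\tup{c})$ and their reverses.
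In particular it is symmetric.

Suppose that $R$ has no pseudoloop. Then $\{\tup{a},\tup{b},\tup{c}\}$ is a
triangle, and Lemma~\ref{lem:loop} yields a finite $F\subseteq A^k$ and a clone
homomorphism $\xi\colon\cC_F\to\cP$. Let $d_1,\dots,d_n$ be the entries of the
tuples in $F$. Every $g\in\Pol(\bA,d_1,\dots,d_n)$ acts on $W$ as an element of
$\cC_F$, and the image of that element under $\xi$ depends only on the restriction
of $g$ to tuples over $\{d_1,\dots,d_n\}$. We obtain a continuous clone
homomorphism from $\Pol(\bA,d_1,\dots,d_n)$ to $\cP$, contrary to (i).

So $R$ has a pseudoloop. This means that for some $6$-ary $s\in\Pol(\bA)$ and some
$\alpha\in\Aut(\bA)$ we have $\alpha s(x,y,x,z,y,z)=s(y,x,z,x,z,y)$ for all
$x,y,z\in D$, as required.
\end{proof}

\section{Discussion}\label{sect:discussion}

\subsection{The relational pseudoloop lemma}
The pseudoloop lemma of~\cite{BP} is stated in terms of pp-interpretations. We did
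not need that form, but it follows from Lemma~\ref{lem:loop} and the following
theorem of Bodirsky and Pinsker~\cite{TopoBirk}: an $\omega$-categorical structure
pp-interprets all finite structures if and only if its polymorphism clone has a
continuous clone homomorphism to $\cP$.

\begin{corollary}[{\cite[Lemma~3.2]{BP}}]
Let $\cG$ be an oligomorphic permutation group on a countable set $W$, and let $R$
be a graph on $W$ which is preserved by $\cG$ and has a triangle but no
pseudoloop. Then the expansion $\bB$ of $(W;R)$ by the orbits of $\cG$ on pairs
pp-interprets every finite structure with parameters.
\end{corollary}

\begin{proof}
The pair $(\Pol(\bB),\cG)$ is admissible and $R$ is invariant. Take $F$ and $\xi$
from Lemma~\ref{lem:loop}. The expansion of $\bB$ by the singletons $\{c\}$,
$c\in F$, is $\omega$-categorical, and $\xi$ is a continuous clone homomorphism
from its polymorphism clone to $\cP$. Now apply the theorem just quoted.
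\end{proof}

\subsection{Finite graphs}
Let $(W;R)$ be a finite non-bipartite graph without loops, and let $\ell$ be the
length of its shortest odd cycle. The relation $R^{\ell-2}$ has no loop, and any
three consecutive vertices of such a cycle form a triangle in it. Apply
Lemma~\ref{lem:loop} to $R^{\ell-2}$, the trivial group, and the clone $\cC$ of
idempotent polymorphisms of $(W;R)$. Here $\cC_F=\cC$, so $\cC$ has a clone
homomorphism to $\cP$. This is Bulatov's algebraic form~\cite{Bul05} of the
Hell--Ne\v{s}et\v{r}il theorem, which therefore also has the short proof of
Section~\ref{sect:loop}.

\section{Conclusion}\label{sect:conclusion}

The proof of Lemma~\ref{lem:loop} needs the number of orbits to be finite only for
single vertices. Tuples of arbitrary length enter in Section~\ref{sect:main}
alone. The argument also separates into a statement about graphs, which bounds the
number of essential coordinates, and a statement about clones,
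Lemma~\ref{lem:bounded}, which can be reused whenever such a bound is available.

Barto and Pinsker conjectured that their pseudoloop lemma extends to smooth
digraphs of algebraic length~$1$, which would give a $4$-ary pseudo-Siggers
identity. Brunar, Kozik, Nagy, and Pinsker~\cite{BKNP} proved a version in which
unions of two orbits may be used as well. Our Steps~0 to~3 depend on the symmetry
of the edge relation and on a triangle. Can a bound on essential coordinates be
obtained for digraphs, possibly after passing to a stabilizer?

\end{document}
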